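\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\im}{\mathfrak{i}(\mathsf{meager})}
\newcommand{\nonm}{\mathsf{non(meager)}}
\newcommand{\covm}{\mathsf{cov(meager)}}
\newcommand{\cofm}{\mathsf{cof(meager)}}
\newcommand{\MAc}{\mathsf{MA(countable)}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\dddd}{\mathfrak{d}}

\begin{document}

\title{Non-meager free sets as images of an ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}


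\begin{abstract}
Medini, Repov\v{s} and Zdomskyy proved that countably many meager relations on a Polish space always have a common free set that is dense and Baire. We give a short, self-contained proof, in which the free set is the image of an ultrafilter under a single map. The proof also lowers the guaranteed size of the free set from $\cofm$ to $\nonm$, so that the least size of a non-meager independent family is $\nonm$. A related argument handles fewer than $\covm$ relations, and recovers the completely Baire version of the theorem under Martin's Axiom for countable posets.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a non-empty Polish space. A \emph{relation} on $X$ is a subset $R$ of a finite power $X^n$, where $n=n_R\geq 1$. It is called \emph{meager} or \emph{nowhere dense} if it is so in $X^n$. A set $F\subseteq X$ is \emph{$R$-free} if $R$ contains no tuple of pairwise distinct points of $F$, and \emph{$\RR$-free} if this holds for each member $R$ of the collection $\RR$. We call $F$ \emph{nowhere meager} if its intersection with each non-empty open set is non-meager in $X$. This is the same as being a dense Baire subspace of $X$ (see \cite[Exercise A.13.7]{vanmill}).

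By a classical theorem of Kuratowski \cite{kuratowski} and Mycielski \cite{mycielski}, if $X$ has no isolated points then countably many meager relations on $X$ have a common free Cantor set (see \cite[Theorem 19.1]{kechris}). Banakh and Zdomskyy \cite{bz} obtained a nowhere meager free set for one meager binary relation. The general case is the main result of \cite{mrz} (see Theorems 10 and 21 there).

\begin{theorem}[Medini, Repov\v{s}, Zdomskyy]\label{mrz}
Every countable collection $\RR$ of meager relations on $X$ admits a nowhere meager $\RR$-free set. If $X$ has no isolated points, this set can be given any size $\kappa$ with $\cofm\leq\kappa\leq\cccc$.
\end{theorem}

The proof in \cite{mrz}, like the one in \cite{bz}, passes to $2^\omega$, builds $\cccc$ nowhere meager sets all of whose transversals are free, and selects a transversal by diagonalizing against a cofinal family of meager sets. It relies on the combinatorial characterizations of meager sets and meager filters, on an independent family of functions, and on Oxtoby's theorem about products of Baire spaces. Isolated points are dealt with separately.

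Our proof (see Theorem \ref{main}) needs none of these steps. One recursion, carried out in $X$ itself, produces a map $f:[\omega]^\omega\longrightarrow X$ that sends every filter to a free set and pulls meager sets back to meager sets. Since ultrafilters are nowhere meager, the image of any ultrafilter is as required. The recursion is a variant of the usual proof of the Kuratowski--Mycielski theorem, and the idea of drawing non-meagerness from filters comes from \cite{bz} and \cite{mrz}. The new point is that a branch may wait for as long as it likes before shrinking its open set, and that the time it chooses determines where it goes. The whole proof consists of Lemma \ref{ultra} and Section \ref{secmain}.

The same proof replaces $\cofm$ by $\nonm$, which answers Questions 2 and 4 of \cite{mrz}. Section \ref{seccb}, which is not needed for Theorem \ref{mrz}, gives a short proof of the completely Baire version from \cite{mrz} and answers Question 1 of that article (see Theorem \ref{maincb}).

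\section{Further notation}

A natural number $m$ is the set $\{0,\ldots,m-1\}$, and subsets of $\omega$ are regarded as points of $2^\omega$. The set of infinite ones is $[\omega]^\omega$. The \emph{cylinders}
$$
[s,m]=\{a\subseteq\omega:a\cap m=s\},\quad\text{where }s\subseteq m\in\omega,
$$
form a base for $2^\omega$. We write $a\subseteq^\ast b$ when $a\setminus b$ is finite.

The least size of a non-meager subset of $2^\omega$ is $\nonm$. The least number of meager sets that cover $2^\omega$ is $\covm$, and no non-empty Polish space is covered by fewer meager sets. The cofinality of the meager ideal is $\cofm$, and $\dddd$ is the dominating number. We have $\nonm\leq\cofm$ and $\omega<\covm\leq\dddd\leq\cccc$, while $\MAc$, that is, Martin's Axiom for countable posets, is equivalent to $\covm=\cccc$ (see \cite{blass}). A space is \emph{completely Baire} if all of its closed subspaces are Baire.

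\section{Preliminaries on filters}

All filters and ultrafilters are proper, live on $\omega$, and contain the cofinite sets. The next lemma is the classical proof that ultrafilters are non-meager, with the cardinalities recorded.

\begin{lemma}\label{ultra}
Let $\UU$ be an ultrafilter, and let $\nonm\leq\kappa\leq\cccc$. Then there is $Y\subseteq\UU$ of size $\kappa$ such that $Y\cap C$ is non-meager and has size $\kappa$ for each cylinder $C$.
\end{lemma}
\begin{proof}
Take a non-meager $Z\subseteq 2^\omega$ of size $\kappa$. We may close $Z$ under complements and finite modifications, as this does not change its size. Let $Y=Z\cap\UU$, and fix $C=[s,m]$. Any element of $Z$ can be moved into $Y\cap C$ by passing to its complement if necessary, then changing some of its first $m$ coordinates. So $Z$ is covered by finitely many images of $Y\cap C$ under homeomorphisms of $2^\omega$. Hence $Y\cap C$ is non-meager and has size $\kappa$.
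\end{proof}

The rest of this section is used only in Section \ref{seccb}. A filter $\FF$ is a \emph{$\Pp$-filter} if for any $a_0,a_1,\ldots\in\FF$ there is $a\in\FF$ with $a\subseteq^\ast a_i$ for all $i$. The following results are from \cite{talagrand} and \cite{ketonen} (see also \cite[Proposition 9.4 and Theorem 9.25]{blass}).

\begin{theorem}[Talagrand]\label{talagrand}
If $\FF$ is a non-meager filter and $k_0<k_1<\cdots$ are natural numbers, then some member of $\FF$ misses infinitely many of the intervals $[k_j,k_{j+1})$.
\end{theorem}

\begin{theorem}[Ketonen]\label{ketonen}
If $\dddd=\cccc$, then each filter generated by fewer than $\cccc$ sets extends to an ultrafilter that is a $\Pp$-filter.
\end{theorem}

\section{Nowhere meager free sets}\label{secmain}

We first state the lemma that provides the map, and deduce the theorem from it. The map is constructed immediately afterwards.

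\begin{lemma}\label{map}
For every countable collection $\RR$ of meager relations on $X$ there is $f:[\omega]^\omega\longrightarrow X$ with the following properties:
\begin{enumerate}
\item[(A)] If $R\in\RR$, $n=n_R$, and $a_0,\ldots,a_{n-1}$ are pairwise distinct subsets of $\omega$ with infinite intersection, then $(f(a_0),\ldots,f(a_{n-1}))\notin R$.
\item[(B)] If $M$ is meager in $X$, then $f^{-1}[M]$ is meager in $2^\omega$.
\item[(C)] If $W\subseteq X$ is open and non-empty, then $f[C\cap[\omega]^\omega]\subseteq W$ for some cylinder $C$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{main}
Every countable collection $\RR$ of meager relations on $X$ admits a nowhere meager (that is, dense and Baire) $\RR$-free set $F\subseteq X$. If the isolated points are not dense in $X$, then $F$ can be given any size $\kappa$ with $\nonm\leq\kappa\leq\cccc$.
\end{theorem}
\begin{proof}
The relation $\Delta=\{(x,x):x\text{ is not isolated in }X\}$ is closed and has empty interior, so we may assume that $\Delta\in\RR$. Fix an ultrafilter $\UU$ and a cardinal $\kappa$ with $\nonm\leq\kappa\leq\cccc$. Take $Y\subseteq\UU$ as in Lemma \ref{ultra} and $f$ as in Lemma \ref{map}, and let
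$$
F=f[Y].
$$
Finitely many members of $\UU$ always have infinite intersection, so $F$ is $\RR$-free by (A).

Let $W$ be a non-empty open subset of $X$, and take $C$ as in (C). Then $f^{-1}[F\cap W]$ contains the non-meager set $Y\cap C$. So $F\cap W$ is non-meager by (B).

Finally, if the isolated points are not dense, choose $W$ so that it contains none of them. Then $f$ is injective on $Y\cap C$, by (A) applied to $\Delta$. Therefore $\kappa=|Y\cap C|\leq|F|\leq|Y|=\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{map}]
After splitting each relation into countably many pieces, we may assume that $\RR=\{R_k:k\in\omega\}$, where each $R_k$ is nowhere dense. Fix a complete metric on $X$. Let $B_0,B_1,\ldots$ list a base of non-empty open sets, with each set appearing infinitely often.

We will assign a non-empty open set $U_s\subseteq X$ to each finite $s\subseteq\omega$, starting from $U_\varnothing=X$. At stage $m$, the sets $U_s$ for $s\subseteq m$ are known, and we choose the sets $U_{s\cup\{m\}}$ for $s\subseteq m$ subject to the following conditions:
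\begin{enumerate}
\item $\cl(U_{s\cup\{m\}})\subseteq U_s$ and $\diam(U_{s\cup\{m\}})\leq 2^{-m}$.
\item If $B_m\subseteq U_s$, then $U_{s\cup\{m\}}\subseteq B_m$.
\item If $k\leq m$, $n=n_{R_k}$, and $s_0,\ldots,s_{n-1}\subseteq m$ are pairwise distinct, then the box $\prod_{i<n}U_{s_i\cup\{m\}}$ misses $R_k$.
\end{enumerate}
To do so, first choose small balls that satisfy (1) and (2). Then go through the finitely many instances of (3). Since $R_k$ is nowhere dense, the current box contains a non-empty open box that misses $R_k$, and we replace the $n$ sides of the former by those of the latter. Shrinking never spoils a condition that has already been secured.

For infinite $a\subseteq\omega$, condition (1) and completeness allow us to define $f(a)$ by
$$
\{f(a)\}=\bigcap_{m\in\omega}U_{a\cap m}.
$$

To prove (A) for $R=R_k$, pick $m\geq k$ in $\bigcap_{i<n}a_i$ so large that the sets $s_i=a_i\cap m$ are pairwise distinct. Then $f(a_i)\in U_{a_i\cap(m+1)}=U_{s_i\cup\{m\}}$ for each $i<n$, and (3) applies.

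Next, we claim that for every cylinder $[s,\ell]$ and every non-empty open $W\subseteq U_s$ there is a cylinder $C\subseteq[s,\ell]$ with $f[C\cap[\omega]^\omega]\subseteq W$. Indeed, pick $m\geq\ell$ such that $B_m\subseteq W$. Then $U_{s\cup\{m\}}\subseteq W$ by (2), so $C=[s\cup\{m\},m+1]$ works.

The case $s=\varnothing$, $\ell=0$ of the claim is (C). If $N\subseteq X$ is closed and nowhere dense, the claim for $W=U_s\setminus N$ shows that every cylinder contains a cylinder that misses $f^{-1}[N]$. So $f^{-1}[N]$ is nowhere dense, and (B) follows.
\end{proof}

The statement about sizes in Theorem \ref{main} is optimal. A non-meager subset of a Polish space without isolated points has size at least $\nonm$. Moreover, if the set $E$ of isolated points is dense in $X$, then $X\setminus E$ is a nowhere dense unary relation whose free sets are contained in $E$, hence countable.\footnote{\,Our hypothesis on isolated points is the one used in \cite[Theorem 1]{bz}. In \cite[Theorem 21]{mrz}, the statement about sizes is made for all uncountable $X$, and this needs to be corrected as above. For a counterexample, take the compact subspace $(2^\omega\times\{0\})\cup\{(d_k,2^{-k}):k\in\omega\}$ of $2^\omega\times[0,1]$, where $\{d_k:k\in\omega\}$ is dense in $2^\omega$. It is uncountable, and its isolated points are dense.}

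\section{Dense completely Baire free sets}\label{seccb}

The proof of (A) only used the fact that the points under consideration lie, for a common large $m$, in small open sets whose product misses $R$. This suggests keeping all points that lie in such sets for filter-many $m$. Given open sets $V_m\subseteq X$ for $m\in\omega$ and a filter $\FF$, let
$$
v(x)=\{m\in\omega:x\in V_m\}\quad\text{and}\quad L(\FF)=\{x\in X:v(x)\in\FF\}.
$$
The first lemma below makes $L(\FF)$ free, and the second makes it large.

\begin{lemma}\label{free}
Let $\RR$ be a collection of fewer than $\covm$ meager relations on $X$. Then there are open sets $V_m$ and a filter $\GG$, generated by fewer than $\covm$ sets, with the following properties:
\begin{itemize}
\item The points $x$ for which $v(x)$ is cofinite are dense in $X$.
\item $L(\FF)$ is $\RR$-free for each filter $\FF\supseteq\GG$.
\end{itemize}
If $\RR$ is countable, then $\GG$ can be taken to be the filter of cofinite sets.
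\end{lemma}
\begin{proof}
We may assume that all members of $\RR$ are closed and nowhere dense. Fix a metric on $X$ and a base $\{B_k:k\in\omega\}$ of non-empty open sets. For $R\in\RR$, $n=n_R$ and pairwise distinct $k_0,\ldots,k_{n-1}$, the sequences $q$ such that $(q_{k_0},\ldots,q_{k_{n-1}})\in R$ form a nowhere dense subset of the Polish space $\prod_{k\in\omega}B_k$. There are fewer than $\covm$ such subsets, so we can fix a sequence $q$ outside all of them.

Let $K(k,j)$ be the open ball with center $q_k$ and radius $2^{-j}$. Since each $R\in\RR$ is closed, there is $h_R\in\omega^\omega$ such that $\prod_{i<n_R}K(k_i,h_R(m))$ misses $R$ whenever the numbers $k_i\leq m$ are pairwise distinct. Since $\covm\leq\dddd$, there is $h\in\omega^\omega$ that is not eventually dominated by the maximum of any finitely many $h_R$, and we may assume that $h(m)\geq m$ for all $m$. Then the sets
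$$
a_R=\{m\in\omega:h_R(m)\leq h(m)\},
$$
together with the cofinite sets, generate a filter $\GG$. If $\RR$ is countable, choose $h$ so that each $a_R$ is cofinite.

Let $V_m=\bigcup_{k\leq m}K(k,h(m))$. The points $q_k$ are dense, and each $v(q_k)$ is cofinite. Now let $\FF\supseteq\GG$, $R\in\RR$ and $n=n_R$, and let $x_0,\ldots,x_{n-1}\in L(\FF)$ be pairwise distinct. Pick $m\in a_R\cap\bigcap_{i<n}v(x_i)$ so large that no ball of radius $2^{-m}$ contains two of these points. Then $x_i\in K(k_i,h(m))$ for some pairwise distinct $k_i\leq m$. As $m\in a_R$, it follows that $(x_0,\ldots,x_{n-1})\notin R$.
\end{proof}

When $X=2^\omega$ and $V_m=\{x:m\in x\}$, the second half of the next lemma is Marciszewski's theorem \cite{marciszewski} that non-meager $\Pp$-filters are completely Baire. Our argument is close to that of \cite[Lemma 7]{kmz}, which in turn adapts one of Miller \cite{miller}.

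\begin{lemma}\label{large}
Let $V_m\subseteq X$ be open for $m\in\omega$, and let $\FF$ be a non-meager filter.
\begin{enumerate}
\item[(i)] If $Q=\{x\in X:a\subseteq^\ast v(x)\}$ is dense for some $a\in\FF$, then $L(\FF)$ is nowhere meager.
\item[(ii)] If $\FF$ is a $\Pp$-filter, then $L(\FF)$ is completely Baire.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Replacing $V_m$ by $X$ for $m\notin a$ does not change $L(\FF)$, so we may assume that $a=\omega$. Fix a complete metric, a non-empty open set $W$, and dense open sets $O_0\supseteq O_1\supseteq\cdots$. We must find a point of $L(\FF)$ in $W\cap\bigcap_{j\in\omega}O_j$.

We choose numbers $k_0<k_1<\cdots$ and, for $t\in 2^j$, open sets $W_t$ and points $q_t\in Q\cap W_t$ such that $\omega\setminus k_j\subseteq v(q_t)$. Start with $W_\varnothing=W$, any $q_\varnothing\in Q\cap W$, and a large enough $k_0$. Given level $j$, for each $t\in 2^j$ let $q_{t^\frown 1}=q_t$ and pick $q_{t^\frown 0}\in Q\cap W_t\cap O_j$. Take $k_{j+1}>k_j$ large enough for these finitely many points. Then choose their neighborhoods $W_{t^\frown 0}$ and $W_{t^\frown 1}$ with diameters at most $2^{-j}$ and closures inside $W_t$, so that
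$$
W_{t^\frown 0}\subseteq O_j\quad\text{and}\quad W_{t^\frown 1}\subseteq\bigcap_{k_j\leq m<k_{j+1}}V_m.
$$

Take $b\in\FF$ as in Theorem \ref{talagrand}. Let $\tau(j)=0$ if $b$ misses $[k_j,k_{j+1})$, and $\tau(j)=1$ otherwise. The unique point $x$ of $\bigcap_{j\in\omega}W_{\tau\upharpoonright j}$ lies in $W$ and in infinitely many $O_j$, hence in all of them. Moreover $b\setminus k_0\subseteq v(x)$, so $x\in L(\FF)$.

(ii) Let $H$ be a non-empty closed subspace of $L(\FF)$, and let $Z$ be its closure in $X$. Fix a countable dense $D\subseteq H$, and $a\in\FF$ such that $a\subseteq^\ast v(x)$ for all $x\in D$. By (i), applied to the Polish space $Z$ and the sets $V_m\cap Z$, the set $H=L(\FF)\cap Z$ is nowhere meager in $Z$. So $H$ is Baire.
\end{proof}

\begin{theorem}\label{maincb}
Every collection $\RR$ of fewer than $\covm$ meager relations on $X$ admits a nowhere meager $\RR$-free set. It admits a dense completely Baire $\RR$-free set in each of the following cases:
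\begin{enumerate}
\item[(a)] $\dddd=\cccc$.
\item[(b)] $\RR$ is countable and there is a non-meager $\Pp$-filter.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $V_m$ and $\GG$ as in Lemma \ref{free}. For every non-meager filter $\FF\supseteq\GG$, the set $L(\FF)$ is $\RR$-free, and it is nowhere meager by Lemma \ref{large}(i) with $a=\omega$. By Lemma \ref{ultra}, any ultrafilter extending $\GG$ can serve as $\FF$. In case (a), Theorem \ref{ketonen} lets us choose this ultrafilter to be a $\Pp$-filter. In case (b), we can take $\GG$ to be the cofinite filter and $\FF$ to be the given $\Pp$-filter. In both cases $L(\FF)$ is completely Baire by Lemma \ref{large}(ii).
\end{proof}

The first assertion answers \cite[Question 1]{mrz}. Case (a) is due to Medini, Repov\v{s} and Zdomskyy. Under $\MAc$ it applies to any collection of fewer than $\cccc$ meager relations, which gives \cite[Theorems 16 and 22]{mrz}.

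\section{Applications to independent families}

A family of subsets of $\omega$ is \emph{independent} if $\bigcap_{i<p}x_i\setminus\bigcup_{p\leq i<n}x_i$ is infinite for all $p\leq n$ and all pairwise distinct members $x_0,\ldots,x_{n-1}$, where the empty intersection is $\omega$. For fixed $n\geq 1$, $p\leq n$ and $\ell\in\omega$, the tuples for which this set is contained in $\ell$ form a closed nowhere dense relation on $2^\omega$. As in \cite{mrz}, the independent families are therefore the free sets for a countable collection of meager relations. That article denotes by $\im$ the least size of a non-meager independent family, and places it between $\nonm$ and $\cofm$. Theorems \ref{main} and \ref{maincb} give the following.

\begin{corollary}
There are nowhere meager independent families of every size $\kappa$ with $\nonm\leq\kappa\leq\cccc$. In particular, $\im=\nonm$.
\end{corollary}

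\begin{corollary}\label{cbindependent}
If there is a non-meager $\Pp$-filter, then some independent family is dense in $2^\omega$ and completely Baire.
\end{corollary}

\section{An open question}

Question 3 of \cite{mrz} asks whether $\ZFC$ alone provides a dense completely Baire free set for countably many meager relations, and we have not settled it. By Theorem \ref{maincb}, a counterexample can only exist if there are no non-meager $\Pp$-filters, a statement that has large cardinal strength (see \cite{jmps}). One way to show that the two problems are equivalent would be to reverse Corollary \ref{cbindependent}.

\begin{question}
Suppose that some independent family is dense in $2^\omega$ and completely Baire. Must there be a non-meager $\Pp$-filter?
\end{question}

\begin{thebibliography}{99}

\bibitem{bz} T. Banakh, L. Zdomskyy, \emph{Non-meager free sets for meager relations on Polish spaces}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2719--2724.

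\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{jmps} W. Just, A. R. D. Mathias, K. Prikry, P. Simon, \emph{On the existence of large $p$-ideals}, J. Symbolic Logic \textbf{55} (1990), 457--465.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{ketonen} J. Ketonen, \emph{On the existence of $P$-points in the Stone--\v{C}ech compactification of integers}, Fund. Math. \textbf{92} (1976), 91--94.

\bibitem{kmz} K. Kunen, A. Medini, L. Zdomskyy, \emph{Seven characterizations of non-meager $\Pp$-filters}, Fund. Math. \textbf{231} (2015), 189--208.

\bibitem{kuratowski} K. Kuratowski, \emph{Applications of the Baire-category method to the problem of independent sets}, Fund. Math. \textbf{81} (1973), 65--72.

\bibitem{marciszewski} W. Marciszewski, \emph{$P$-filters and hereditary Baire function spaces}, Topology Appl. \textbf{89} (1998), 241--247.

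\bibitem{mrz} A. Medini, D. Repov\v{s}, L. Zdomskyy, \emph{Non-meager free sets and independent families}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4061--4073. Statements and numbering are quoted from arXiv:1508.00124, version dated June 20, 2017.

\bibitem{vanmill} J. van Mill, \emph{The Infinite-Dimensional Topology of Function Spaces}, North-Holland, 2001.

\bibitem{miller} A. W. Miller, \emph{Rational perfect set forcing}, in: Axiomatic Set Theory, Contemp. Math. \textbf{31}, Amer. Math. Soc., 1984, 143--159.

\bibitem{mycielski} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

\bibitem{talagrand} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\end{thebibliography}

\end{document}
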